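\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Second cohomology vanishing]{Second cohomology vanishing for amenable groups acting on $\Z$-stable C$^*$-algebras}
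\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable $\Z$-stable C$^*$-algebra with no non-zero unital quotient. We show that every cocycle action of a countable amenable group on $A$ can be perturbed to an action. This is a C$^*$-algebraic counterpart of the theorem of Ocneanu and Popa for II$_1$ factors, and it needs neither nuclearity nor outerness. The statement fails for unital algebras with a tracial state. For outer cocycle actions on finite simple unital $\Z$-stable algebras, we determine the obstruction in terms of equivariant $KK$-theory.
\end{abstract}
\maketitle

\section{Introduction}

A cocycle action $(\alpha,u)$ of a group $G$ on an operator algebra is an action up to a coherent family of inner automorphisms $\Ad u(g,h)$. Cocycle actions appear when one lifts a subgroup of the outer automorphism group, cuts an action down to a hereditary subalgebra, or decomposes a crossed product along a normal subgroup. The second cohomology vanishing problem asks when $u$ is a coboundary, that is, when inner perturbations of the $\alpha_g$ form an action.

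For von Neumann algebras the answer is known in great generality. Vanishing always holds on properly infinite algebras, and it holds for outer cocycle actions of finite groups on II$_1$ factors (Sutherland \cite{Sut}, Jones \cite{Jo}). Ocneanu \cite{Oc} extended the latter result to amenable groups on the hyperfinite factor, as one of the main steps of his classification theorem. Popa \cite{Po} extended it to amenable groups on all II$_1$ factors. Connes and Jones \cite{CJ} found counterexamples for groups with property (T).

For stable C$^*$-algebras vanishing follows from the stabilization trick of Packer and Raeburn \cite{PR}; see \cite[Remark 1.5]{GS}. Without stability there are obstructions, and the problem has been treated together with the classification of particular kinds of actions. Examples are Rohlin actions of finite groups \cite{Iz}, $\mathbb{Z}^2$-actions on UHF algebras \cite{KM} and on the Jiang-Su algebra $\Z$ \cite{MS1}, and actions on Kirchberg algebras \cite{IM}, \cite{GS}. See \cite{PT} for lifting obstructions on strongly self-absorbing algebras, \cite{Suz} for counterexamples with non-exact groups, and \cite{X} for recent work on strongly outer actions on nuclear algebras. In the stably projectionless case, Nawata proved first cohomology vanishing theorems and used them to classify actions on the Razak-Jacelon algebra $\mathcal{W}$ \cite{Na1}, \cite{Na2}, \cite{Na3}.

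We consider all countable amenable groups, and algebras which are only assumed to be $\Z$-stable. Our first result says that no obstruction survives once units are excluded.

\begin{thmA} (Theorem \ref{thm:soft}) \ \\
Let $A$ be a separable $\Z$-stable C$^*$-algebra with no non-zero unital quotient, and let $(\alpha,u)$ be a cocycle action of a countable amenable group on $A$. Then $u$ is a coboundary.
\end{thmA}

This covers every non-unital simple separable $\Z$-stable algebra, and $A\otimes\mathcal{W}$ for every separable $A$. Nothing is assumed about the cocycle action. We know of no earlier theorem that gives the conclusion for all cocycle actions of $\mathbb{Z}^2$ on $\mathcal{W}$.

Now let $A$ be unital, simple, finite and $\Z$-stable. The proof of Theorem A replaces a cocycle action on $A$ by a Morita equivalent action on a non-unital algebra $D$ with bounded traces. Our second result decides when one can return from $D$ to $A$.

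\begin{thmB} (Theorem \ref{thm:unital} and Corollary \ref{cor:chern}) \ \\
Let $(\alpha,u)$ be an outer cocycle action of a countable amenable group $G$ on a finite simple separable unital $\Z$-stable C$^*$-algebra $A$. Then $u$ is a coboundary if and only if $[1_A]$ lifts to an element of $KK^G(\C,D)$ whose image in $KK^G(\C,M(D))$ is the class of an equivariant finitely generated projective module.

Suppose in addition that $G$ has a finite classifying space $BG$, and that $A$ is exact with a unique tracial state. Then $u$ is a coboundary if and only if $[1_A]$ extends to a $K$-theory class of the associated bundle over $BG$ whose real Chern character vanishes in positive degrees.
\end{thmB}

We regard a trivialization of $u$ as an equivariant structure on the Hilbert module $A$. For Theorem A we build an equivariant module by cutting and stacking along Ornstein-Weiss tilings, which also underlie \cite{Oc} and \cite{Po}. We then identify it with $A$ by the methods of Coward, Elliott and Ivanescu \cite{CEI} and Robert \cite{Rob}. For Theorem B we compare projections in the fixed point algebra of a sequence algebra, a technique applied to first cohomology in \cite{Na1}. The comparison rests on a version of the property (SI) of Matui and Sato \cite{MS2} (see also \cite{Sza}). Lifting through an ideal of tracially small elements by means of $K$-theory is Schafhauser's strategy \cite{Sch}, and the passage from approximate to exact invariance adapts Gabe's intertwining by reparametrizations \cite{Gab}.

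Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:soft} classifies soft Hilbert modules, and Section \ref{sec:vanish} proves Theorem A. Section \ref{sec:proj} contains the existence and uniqueness of invariant projections. Theorem B is proved in Section \ref{sec:unital}.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a countable discrete group, $A$ is a separable C$^*$-algebra, and Hilbert modules are countably generated. We write $K(Y)$ and $L(Y)$ for the compact and the adjointable operators on a Hilbert module $Y$.

\subsection{Cocycle actions and equivariant modules}
A \textit{cocycle action} $(\alpha,u)$ of $G$ on $A$ consists of automorphisms $\alpha_g$ and unitaries $u(g,h)\in M(A)$ such that
$$
\alpha_g\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\qquad u(g,h)u(gh,k)=\alpha_g(u(h,k))u(g,hk),
$$
$\alpha_1=\mathrm{id}$ and $u(g,1)=u(1,g)=1$. It is \textit{outer} if no $\alpha_g$ with $g\neq1$ is inner. We call $u$ a \textit{coboundary} if there are unitaries $w_g\in M(A)$ with $w_g\alpha_g(w_h)u(g,h)=w_{gh}$. In this case $g\mapsto\Ad w_g\circ\alpha_g$ is an action.

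\begin{Def}
An \textit{equivariant structure} on a Hilbert $A$-module $Y$ is a family of linear bijections $T_g$ of $Y$ such that
$$
T_g(\xi a)=T_g(\xi)\alpha_g(a),\quad \langle T_g\xi,T_g\zeta\rangle=\alpha_g(\langle\xi,\zeta\rangle),\quad T_gT_h\xi=(T_{gh}\xi)u(g,h)^*.
$$
\end{Def}

For $Y=A$, the first two conditions say that $T_ga=w_g\alpha_g(a)$ with $w_g$ a unitary multiplier, and the third is the coboundary equation. Thus \textit{$u$ is a coboundary if and only if the module $A$ has an equivariant structure.}

For any equivariant $Y$, $\Ad T$ is an action on $K(Y)$ and $L(Y)$. If $A$ is simple, $Y\neq0$ and $(\alpha,u)$ is outer, then the action on $K(Y)$ is outer, because outerness is invariant under Morita equivalence.

For any Hilbert module $Y$, let $hY=\{h\cdot\xi\mid\xi\in Y\}$ be the copy of $Y$ with $(h\cdot\xi)\alpha_h(a)=h\cdot(\xi a)$ and $\langle h\cdot\xi,h\cdot\zeta\rangle=\alpha_h(\langle\xi,\zeta\rangle)$. By the cocycle identity,
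$$
T_g(h\cdot\xi):=(gh\cdot\xi)u(g,h)^*
$$
is an equivariant structure on $\Ind Y:=\bigoplus_{h\in G}hY$. A unitary $\sigma:Y\to gY'$ induces the equivariant unitary
\begin{equation}\label{eq:ind}
\Ind Y\to\Ind Y',\qquad h\cdot\xi\mapsto T_h(\sigma\xi),
\end{equation}
which maps $hY$ onto $hgY'$.

\subsection{Cuntz semigroups and $\Z$-stability}
Every Hilbert $A$-module is isomorphic to the closed range of some $a\in(A\otimes K)_+$, and its Cuntz class is $[a]\in\Cu(A)$. Suppose that $A\cong A\otimes\Z$. We use the following facts.

\begin{itemize}
\item[(Z1)] Hereditary subalgebras of $A\otimes K$ are $\Z$-stable, and $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes\Z$ \cite{TW}.
\item[(Z2)] In $\Cu(A)$, $(k+1)x\leq ky$ implies $x\leq y$. If $A$ is simple, unital and finite, then it has stable rank one and strict comparison with respect to the dimension functions $d_\tau$ of its normalized quasitraces \cite{Ror}.
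\item[(Z3)] For every $n\geq 2$ there are a contractive completely positive order zero map $\varphi:M_n\to\Z$ and $v\in\Z$ with $v^*v=1-\varphi(1)$ and $\varphi(e_{11})v=v$ \cite{RW}.
\item[(Z4)] For $t>0$ there is a unique class $[z_t]\in\Cu(\Z)$ of dimension $t$ which is not the class of a projection. These classes add like real numbers and $[z_t]=\sup_{s<t}[z_s]$. For an integer $m$ with $s\leq m<t$, we have $[z_s]\leq m[1]\leq[z_t]$ \cite{PeT}.
\end{itemize}

\subsection{Sequence algebras}
Put $B_\infty:=\ell^\infty(\mathbb{N},B)/c_0(\mathbb{N},B)$. An action $\beta$ on $B$ induces an action on $B_\infty$. If $B$ is $\sigma$-unital, it has an approximate unit $(k_n)_n$ with $\|\beta_g(k_n)-k_n\|\to0$ for all $g$ \cite{Kas}. A \textit{reparametrization} is a map $\eta:\mathbb{N}\to\mathbb{N}$ with $\eta(n)\to\infty$. It induces an equivariant endomorphism $\eta^*(b_n)_n=(b_{\eta(n)})_n$ of $B_\infty$.

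\begin{lem}\label{lem:intertwine}
Let $Y$ be an equivariant Hilbert $A$-module, $B=K(Y)$ and $\beta=\Ad T$. Let $q_n\in B$ be projections with $q=(q_n)_n\in(B_\infty)^\beta$. Assume that $\eta^*q$ is Murray-von Neumann equivalent to $q$ in $(B_\infty)^\beta$ for every reparametrization $\eta$. Then $q_nY$ has an equivariant structure for infinitely many $n$.
\end{lem}
\begin{proof}
Let $K\subset G$ be finite and $\varepsilon>0$. For all sufficiently large $m$ and $n$ there is $v\in B$ with $v^*v=q_n$, $vv^*=q_m$ and $\|\beta_g(v)-v\|<\varepsilon$ for $g\in K$. Indeed, a sequence of counterexamples would define reparametrizations $\eta,\eta'$ for which $\eta^*q$ and $\eta'^*q$ are inequivalent.

Let $K_j$ be finite sets increasing to $G$. We obtain $n_1<n_2<\cdots$, with $n_1$ as large as we like, and $v_j\in B$ such that
$$
v_j^*v_j=q_{n_j},\quad v_jv_j^*=q_{n_{j+1}},\quad\|\beta_g(v_j)-v_j\|<2^{-j}\quad(g\in K_j).
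$$
Put $y_j:=v_{j-1}\cdots v_1$ and $r:=q_{n_1}$. Since
$$
y_{j+1}^*\beta_g(y_{j+1})-y_j^*\beta_g(y_j)=y_j^*v_j^*(\beta_g(v_j)-v_j)\beta_g(y_j),
$$
the limit $x_g:=\lim_jy_j^*\beta_g(y_j)$ exists. The projections $y_jy_j^*=q_{n_j}$ are asymptotically invariant, so $x_gx_g^*=r$, $x_g^*x_g=\beta_g(r)$ and $x_g\beta_g(x_h)=x_{gh}$. Hence $x_gT_g$ is an equivariant structure on $rY$.
\end{proof}

\subsection{Equivariant $KK$-theory}
Let $B$ be a $\sigma$-unital $G$-algebra. An element of $KK^G(\C,B)$ is represented by equivariant Hilbert $B$-modules $E^0,E^1$ and a contraction $F:E^0\to E^1$ which is unitary and $G$-invariant modulo compact operators \cite{Kas}. The cycle is \textit{degenerate} if $F$ is an invariant unitary. The forgetful map $\Res:KK^G(\C,B)\to K_0(B)$ is the index. An equivariant finitely generated projective module $P$ defines the cycle $P\to0$. We need two theorems.

\begin{itemize}
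\item[(K1)] Two cycles with the same class become, after adding degenerate cycles and up to unitary equivalence, the ends of a norm continuous path of cycles on fixed modules \cite[Remarques 5.11]{BS}.
\item[(K2)] If $G$ is amenable and $BG$ is a finite complex, then $KK^G(\C,B)$ is naturally isomorphic to $K_0(M_B)$, where $M_B:=C(EG,B)^G$. Here $\Res$ corresponds to evaluation at a point, and $P$ to its associated flat bundle. This follows from \cite{Kas} and the equality $\gamma=1$ of Higson and Kasparov \cite{HK}.
\end{itemize}

\section{Classification of soft Hilbert modules}\label{sec:soft}

Following \cite{TV}, we call a C$^*$-algebra \textit{soft} if it has no non-zero unital quotient. A Hilbert module $Y$ is \textit{soft} if $K(Y)$ is soft. Let $a$ be a strictly positive contraction in a soft algebra, and put
$$
b_\varepsilon:=a(\varepsilon-a)_+.
$$
Then $b_\varepsilon$ is orthogonal to $(a-\varepsilon)_+$. It is also full, since the quotient by the ideal it generates is unital.

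The next lemma is Robert's argument \cite{Rob} for projectionless algebras. We include the proof to show that softness suffices.

\begin{lem}\label{lem:inv}
Every element of a soft separable $\Z$-stable C$^*$-algebra $B$ is a limit of invertible elements of $B^\sim$.
\end{lem}
\begin{proof}
Let $a\in B$ be a strictly positive contraction. By (Z1) it is enough to write $x\otimes1\in B\otimes\Z$ as a product of two nilpotents, where $x$ lies in the hereditary subalgebra generated by $(a-2\varepsilon)_+$.

Let $c=f(a)$, where $0\leq f\leq1$, $f=0$ on $[0,\varepsilon]$ and $f=1$ on $[2\varepsilon,1]$. Then $cx=xc=x$. Since $b_\varepsilon$ is full, we can write $c=\sum_{i=1}^ny_i^*y_i$ with $n\geq2$ and $y_i\in\overline{b_\varepsilon B}$. Take $\varphi$ and $v$ from (Z3), let $\psi=\varphi^{1/2}$ be the order zero square root, and put
$$
s:=\sum_{i<n}\psi(e_{i+1,i}),\qquad m:=s+v,\qquad w:=\sum_{i=1}^ny_i\otimes\psi(e_{in}).
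$$
We have $s^*v=0$, so $m^*m=1-\varphi(e_{nn})$. Also $w^*w=c\otimes\varphi(e_{nn})$ and $(c\otimes1)w=0$. Since $s$ commutes with $\varphi(1)$ and $\varphi(1)v=v$, we have $vs^kv=0$ for all $k\geq0$. Together with $s^n=0$, this shows that $m$ is nilpotent.

For $y\in\{x,c\}$ put $r_y:=y\otimes m+w(y\otimes1)$. Then $r_yw=0$, so $r_y^{k+1}=r_y(y^k\otimes m^k)$ and $r_y$ is nilpotent. Finally,
$$
r_c^*r_x=x\otimes m^*m+x\otimes\varphi(e_{nn})=x\otimes1.\qedhere
$$
\end{proof}

\begin{pro}\label{pro:class}
Let $A$ be $\Z$-stable. Soft Hilbert $A$-modules with the same Cuntz class are isomorphic.
\end{pro}
\begin{proof}
We use a back-and-forth argument as in \cite{CEI}. Let $X,Y$ be the modules. We first show the following.

\smallskip
$(*)$ Given a contraction $v\in K(X,Y)$, a finite set $F\subset X$ and $\varepsilon>0$, there is a contraction $v'\in K(X,Y)$ with $\|v'|v|-v\|<\varepsilon$ and $\|v'^*v'\xi-\xi\|<\varepsilon$ for $\xi\in F$.
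\smallskip

Since $[X]\leq[Y]$, there are contractions $t_j\in K(X,Y)$ such that $t_j^*t_j$ is an approximate unit of $K(X)$. Put $y_j:=vt_j^*\in K(Y)$. Then $y_j^*y_j-(t_j|v|t_j^*)^2\to0$, hence $|y_j|-t_j|v|t_j^*\to0$. By Lemma \ref{lem:inv} there are unitaries $u_j\in K(Y)^\sim$ with $y_j-u_j|y_j|\to0$. Multiplying by $t_j$ on the right gives $v-u_jt_j|v|\to0$. So $v'=u_jt_j$ works for large $j$.

Let $(\xi_i)$ and $(\zeta_i)$ be dense in the unit balls of $X$ and $Y$, and let $v_0=0$. For odd $n$, obtain $v_n$ by applying $(*)$ to $v_{n-1}$, $\{\xi_i,v_{n-1}^*\zeta_i\mid i\leq n\}$ and $2^{-n}$. For even $n$, exchange $X$ and $Y$, and obtain $v_n^*$ by applying $(*)$ to $v_{n-1}^*$, $\{\zeta_i,v_{n-1}\xi_i\mid i\leq n\}$ and $2^{-n}$.

Let $\xi=\xi_i$ and let $n\geq i$ be odd. Write $\approx$ for equality up to a universal multiple of $2^{-n}$. We have $|v_n|\xi\approx\xi$, and therefore
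$$
v_{n+1}^*v_n\xi\approx v_{n+1}^*|v_n^*|v_n\xi\approx v_n^*v_n\xi\approx\xi,\qquad
v_{n+1}\xi\approx v_{n+1}v_{n+1}^*v_n\xi\approx v_n\xi.
$$
Thus $|v_{n+1}|\xi\approx\xi$, and $v_{n+2}\xi\approx v_{n+2}|v_{n+1}|\xi\approx v_{n+1}\xi$. So $(v_n\xi_i)_n$ converges, and by symmetry so does $(v_n^*\zeta_i)_n$. The $*$-strong limit of $v_n$ is a unitary from $X$ onto $Y$.
\end{proof}

Fix an identification $A=A_0\otimes\Z$. Let $Z_t$ be the Hilbert $\Z$-module given by $z_t$, and put
$$
X_t:=A_0\otimes Z_t\quad(t>0),\qquad X_0:=0.
$$

\begin{pro}\label{pro:scale}
(i) If $t=\sum_jt_j<\infty$ with $t_j\geq0$, then $X_t\cong\bigoplus_jX_{t_j}$.\\
(ii) For every cocycle action and every $g\in G$, we have $gX_t\cong X_t$.\\
(iii) If $A$ is soft, then $X_1\cong A$.
\end{pro}
\begin{proof}
The algebra $K(Z_t)$ is simple, nuclear and non-unital. Every quotient of $K(X_t)=A_0\otimes K(Z_t)$ is thus of the form $(A_0/I)\otimes K(Z_t)$, and $X_t$ is soft.

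(i) By (Z4) and Proposition \ref{pro:class}, $Z_t\cong\bigoplus_jZ_{t_j}$. Now tensor with $A_0$.

(ii) Let $s<t$, and choose integers $k,m$ with $(k+1)s\leq m<kt$. Since $gA\cong A$,
$$
(k+1)[gX_s]\leq m[gA]=m[A]\leq k[X_t].
$$
By (Z2), $[gX_s]\leq[X_t]$. Taking the supremum over $s$ gives $[gX_t]\leq[X_t]$. The same argument for the automorphism $\alpha_g^{-1}$ gives the reverse inequality, and Proposition \ref{pro:class} applies.

(iii) Let $a\in A_0$ be a strictly positive contraction. Clearly $[a\otimes z_1]\leq[a\otimes1]$. As $A_0$ is soft, $[(a-\varepsilon)_+]\leq n[b_\varepsilon]$ for some $n$. From $[1]\leq[z_1]+[z_{1/n}]$ we get
$$
[(a-\varepsilon)_+\otimes1]\leq[(a-\varepsilon)_+\otimes z_1]+n[b_\varepsilon\otimes z_{1/n}]
=[((a-\varepsilon)_++b_\varepsilon)\otimes z_1]\leq[a\otimes z_1].
$$
Hence $[A]=[X_1]$, and Proposition \ref{pro:class} applies again.
\end{proof}

\section{Vanishing theorem}\label{sec:vanish}

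From now on $G$ is amenable. Fix finite sets $1\in K_1\subset K_2\subset\cdots$ with union $G$.

We use the Ornstein-Weiss theorem \cite{OW} in the following form. Given $\varepsilon>0$, there is a finite family $\mathcal{S}$ of non-empty finite subsets of $G$, each as left invariant as we wish, such that every sufficiently left invariant finite set contains disjoint right translates of members of $\mathcal{S}$ covering a proportion at least $1-\varepsilon$ of it. (One passes from $\varepsilon$-disjoint to disjoint translates by adding the large subsets of the tiles to $\mathcal{S}$.)

\begin{lem}\label{lem:tile}
Let $t>0$. There are finite families $\mathcal{S}_n$ of finite subsets of $G$, finite sets $R_n(S')\subset\mathcal{S}_n\times G$ for $S'\in\mathcal{S}_{n+1}$, and weights $\lambda_n:\mathcal{S}_n\to[0,\infty)$ with the following properties.\\
(i) The sets $Sg$, $(S,g)\in R_n(S')$, are disjoint, and $K_nSg\subset S'$.\\
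(ii) $\lambda_n(S)=\sum_{S'\in\mathcal{S}_{n+1}}|\{g\mid(S,g)\in R_n(S')\}|\,\lambda_{n+1}(S')$.\\
(iii) The numbers $\mu_n:=\sum_{S\in\mathcal{S}_n}|S|\lambda_n(S)$ increase to $t$.
\end{lem}
\begin{proof}
Choose the $\mathcal{S}_n$ inductively by the Ornstein-Weiss theorem with $\varepsilon=2^{-n-1}$. Take each $S'\in\mathcal{S}_{n+1}$ so invariant that $\{h\mid K_nh\subset S'\}$ has at least $(1-2^{-n-1})|S'|$ elements and can be tiled by $\mathcal{S}_n$ in the sense above. This gives (i), and the translates cover at least $(1-2^{-n})|S'|$ points.

Weights satisfying (ii) therefore satisfy $(1-2^{-n})\mu_{n+1}\leq\mu_n\leq\mu_{n+1}$. For each $m$, choose $\lambda_m$ with $\mu_m=1$ and define $\lambda_n$ for $n<m$ by (ii). A cluster point as $m\to\infty$ satisfies (ii) for all $n$, and $0<\prod_j(1-2^{-j})\leq\mu_n\leq1$. Rescaling gives (iii).
\end{proof}

\begin{pro}\label{pro:tower}
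Let $(\alpha,u)$ be a cocycle action of $G$ on a $\Z$-stable C$^*$-algebra $A$. Then $X_t$ has an equivariant structure for every $t>0$.
\end{pro}
\begin{proof}
Take the data of Lemma \ref{lem:tile}. For $S\in\mathcal{S}_n$ put $Y_{n,S}:=X_{\lambda_n(S)}$, and let
$$
H_n:=\bigoplus_{S\in\mathcal{S}_n}\Ind Y_{n,S},\qquad
V_n:=\bigoplus_{S\in\mathcal{S}_n}\bigoplus_{h\in S}hY_{n,S}\subset H_n.
$$
By Lemma \ref{lem:tile}(ii) and Proposition \ref{pro:scale},
$$
Y_{n,S}\cong\bigoplus_{S'\in\mathcal{S}_{n+1}}\ \bigoplus_{g:\,(S,g)\in R_n(S')}gY_{n+1,S'}.
$$
Apply \eqref{eq:ind} to each of these finitely many summands and add the results. This gives a bounded equivariant module map $U_n:H_n\to H_{n+1}$.

The summand of $V_n$ labelled by $(S,h,S',g)$ is mapped unitarily onto $hgY_{n+1,S'}$. By Lemma \ref{lem:tile}(i), these images are distinct summands of $V_{n+1}$. Hence $U_n$ maps $V_n$ isometrically onto a direct summand of $V_{n+1}$, and the complement is isomorphic to $X_{\mu_{n+1}-\mu_n}$. The inductive limit is
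$$
V:=\varinjlim(V_n,U_n)\cong X_{\mu_1}\oplus\bigoplus_{n}X_{\mu_{n+1}-\mu_n}\cong X_t.
$$

Lemma \ref{lem:tile}(i) also gives $T_gU_nV_n\subset V_{n+1}$ for $g\in K_n$. For $\xi\in V_n$ with $g\in K_n$, define the image of $\xi$ under $g$ to be $T_gU_n\xi\in V_{n+1}\subset V$. This does not depend on $n$, because the maps $U_n$ are equivariant. The three identities of an equivariant structure hold on the union of the $V_n$, since each instance can be checked in some $H_n$. They extend to $V$ by continuity. The third identity shows that the extended maps are bijective.
\end{proof}

Combining this with Proposition \ref{pro:scale}(iii) proves our first main result.

\begin{thm}\label{thm:soft}
Let $A$ be a separable $\Z$-stable C$^*$-algebra with no non-zero unital quotient, and let $(\alpha,u)$ be a cocycle action of a countable amenable group on $A$. Then $u$ is a coboundary.
\end{thm}

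\begin{cor}
Let $A$ be a simple separable $\Z$-stable C$^*$-algebra.\\
(i) If $A$ is non-unital, then a homomorphism from a countable amenable group $G$ to $\mathrm{Out}(A)$ lifts to an action if and only if its obstruction in $H^3(G,\mathbb{T})$ is zero.\\
(ii) Suppose that $A$ is exact and stably finite. Then vanishing holds for all cocycle actions of countable amenable groups on $A$ if and only if $A$ is non-unital.
\end{cor}
\begin{proof}
(i) The obstruction is zero exactly when the homomorphism lifts to a cocycle action.

(ii) Let $A$ be unital, with a tracial state $\tau$. Choose an irrational $\theta$ outside the countable group $\tau_*K_0(A)$. Consider $G=\mathbb{Z}^2$, $\alpha_g=\mathrm{id}$ and $u(g,h)=e^{2\pi i\theta g_1h_2}$. If $u$ were a coboundary, $A$ would contain the rotation algebra $A_\theta$ unitally. A Rieffel projection would then give $\theta\in\tau_*K_0(A)$, a contradiction.
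\end{proof}

\section{Projections in the fixed point algebra}\label{sec:proj}

In the remaining sections $A$ is finite, simple, unital and $\Z$-stable, and $(\alpha,u)$ is outer. Fix an equivariant structure on $X:=X_1$, as provided by Proposition \ref{pro:tower}. Then $G$ acts on
$$
D:=K(X)\quad\text{and}\quad N:=L(X)=M(D).
$$
We identify $K_0(D)$ with $K_0(A)$.

Let $E$ be an equivariant Hilbert $N$-module. Then $Y:=E\otimes_NX$ is an equivariant Hilbert $A$-module. Put $B:=K(Y)$ and $C:=K(E)\subset L(Y)$, and denote the action on these algebras by $\beta$. Note that $B$ is an ideal of $C$. We assume that a non-zero $\beta$-invariant projection $e\in C$ is given.

For an adjointable operator $b$ between Hilbert $A$-modules, let $\rk(b)$ be the supremum of the dimensions $d_\tau$ of its closed range, where $\tau$ runs over the normalized quasitraces of $A$. This function is subadditive, and it satisfies $\rk(b^*)=\rk(b)$ and $\rk(xby)\leq\rk(b)$. Moreover $\rk((|b|-\varepsilon)_+)\leq\rk(b')$ whenever $\|b-b'\|<\varepsilon$. Put
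$$
\cB:=(B_\infty)^\beta,\qquad\cC:=(C_\infty)^\beta,
$$
and let $\cT\subset\cC$ consist of the elements having a representative $(c_n)_n$ with $\rk(c_n)\to0$. By the properties above, $\cT$ is a closed ideal and $e\notin\cT$. Finally put
$$
\cI:=\cB\cap\cT,\qquad\cE:=\cB\cap(\C e+\cT).
$$
All these algebras are preserved by reparametrizations.

\begin{lem}\label{lem:sum}
We have $\cC=\cB+\cT$. In particular $\cE/\cI\cong\C$.
\end{lem}
\begin{proof}
There are elements $z\in D$ with $\rk(1-z)$ arbitrarily small. Indeed, take $z=1\otimes f(z_1)$ with $f(0)=0$ and $f=1$ on $[\delta,\infty)$. The closed range of $1-f(z_1)$ in $Z_1$ has dimension tending to $0$ with $\delta$.

For $\xi,\zeta\in E$ we have $\theta_{\xi,\zeta}=\theta_{\xi z,\zeta}+\theta_{\xi(1-z),\zeta}$. The first term is in $B$, and the second has rank at most $\rk(1-z)$. So for $c=(c_n)_n\in\cC$ there are $b_n\in B$ and $t_n\in C$ with $\|c_n-b_n-t_n\|\to0$ and $\rk(t_n)\to0$. Choose a positive contraction $k=(k_n)_n\in\cB$ with $\|b_n(1-k_n)\|\to0$. Then $ck\in\cB$ and $c(1-k)=(t_n(1-k_n))_n\in\cT$.
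\end{proof}

The next lemma is the version of property (SI) that we need. It asks for invariance but not for centrality, which is why nuclearity plays no role.

\begin{lem}\label{lem:SI}
For $b\in\cI_+$ and $c\in\cT_+$ there is $s\in\cI$ with $s^*s=b$, $es=s$ and $cs=0$.
\end{lem}
\begin{proof}
We may represent $b$ and $c$ by positive contractions $b_n\in B$ and $c_n\in C$ whose ranks tend to $0$. We first find a contraction $\sigma\in B_\infty$ such that
\begin{equation}\label{eq:sigma}
e\sigma=\sigma,\qquad c\sigma=0,\qquad\sigma^*\sigma b=b,\qquad\sigma^*\beta_g(\sigma)=0\quad(g\neq1).
\end{equation}

Fix a finite set $K\subset G\setminus\{1\}$ and $0<\delta<1$. The action on the simple algebra $eBe$ is outer. By Kishimoto's lemma \cite[Lemma 3.2]{Kis}, there is a positive $y\in eBe$ of norm one with $\|y\beta_g(y)\|<\delta$ for $g\in K$. Put
$$
f_n:=1-c_n,\qquad a_n:=(f_nyf_n-(1-\delta))_+.
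$$
We have $y\leq f_nyf_n+|y-f_nyf_n|$, and the last term has rank at most $2\rk(c_n)$. Hence
$$
d_\tau(a_n)\geq d_\tau((y-(1-\delta))_+)-2\rk(c_n)
$$
for all $\tau$. By simplicity, the first term on the right is bounded below by a positive constant. Strict comparison gives $b_n\precsim a_n$ for large $n$.

For such $n$ there is a contraction $\sigma_n\in\overline{a_nB}$ with $\|\sigma_n^*\sigma_nb_n-b_n\|<\delta$. It satisfies
$$
\sigma_n^*(1-f_n^2)\sigma_n+\sigma_n^*f_n(1-y)f_n\sigma_n=\sigma_n^*(1-f_nyf_n)\sigma_n\leq\delta.
$$
Since $c_n^2\leq1-f_n^2$, we get $\|c_n\sigma_n\|\leq\delta^{1/2}$ and $\|\sigma_n-y\sigma_n\|\leq2\delta^{1/2}$. It follows that $\|\sigma_n-e\sigma_n\|\leq2\delta^{1/2}$, and that $\|\sigma_n^*\beta_g(\sigma_n)\|\leq\delta+4\delta^{1/2}$ for $g\in K$. Letting $K$ grow and $\delta$ decrease slowly with $n$, we obtain \eqref{eq:sigma}.

For a finite set $F\subset G$ put
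$$
s_F:=|F|^{-1/2}\sum_{h\in F}\beta_h(\sigma)b^{1/2}.
$$
As $b$, $c$ and $e$ are invariant, $s_F^*s_F=b$, $es_F=s_F$ and $cs_F=0$. Moreover $\|\beta_g(s_F)-s_F\|^2\leq|gF\triangle F|/|F|$. A diagonal argument along a F\o lner sequence gives $s\in\cB$ with the three required identities. Since $s^*s\in\cI$, we have $s\in\cI$.
\end{proof}

Replacing $E$ by $E^m$, we see that the lemma holds for matrices, with $e\oplus0$ in place of $e$. We call a projection $q\in M_m(\cE)$ a \textit{lift of $e$} if $q-(e\oplus0)\in M_m(\cT)$.

\begin{pro}\label{pro:lift}
(i) Every element of $K_0(\cE)$ whose image in $K_0(\cE/\cI)=\mathbb{Z}$ is $1$ is the class of a lift of $e$.\\
(ii) Two lifts $q,q'\in M_m(\cE)$ of $e$ with the same class in $K_0(\cE)$ are Murray-von Neumann equivalent.
\end{pro}
\begin{proof}
Note that $\cE^\sim/\cI\cong\C^2$. Unitaries in corners of matrix algebras over this quotient are exponentials, so they lift.

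(i) Let $k\in\cE$ satisfy $k-e\in\cT$. We can write the given element as $[p]-[j]$, where $j=0\oplus1_l\oplus0$ and $p\in M_m(\cE^\sim)$ is a projection. After a unitary conjugation, $p\equiv k\oplus1_l\oplus0$ modulo $M_m(\cI)$. Apply Lemma \ref{lem:SI} to
$$
b:=j-jpj,\qquad c:=(p-(e\oplus1_l\oplus0))^2.
$$
The resulting $s$ satisfies $js=0$ and $ps=s$. Hence $V:=pj+s$ satisfies $V^*V=j$ and $pV=V$. Since $V\equiv j$ modulo $M_m(\cI)$, the projection $p-VV^*$ is a lift of $e$. Its class is $[p]-[j]$.

(ii) There are $l$ and $v\in M_{m+l}(\cE^\sim)$ with $v^*v=q\oplus1_l$ and $vv^*=q'\oplus1_l$. Modulo $\cI$, the element $v$ is a unitary in a corner. Multiplying $v$ on the right by a unitary lift of the inverse, we may assume that $v\equiv q\oplus1_l$. Put $j:=0\oplus1_l$ and $d:=vj-j\in M_{m+l}(\cI)$. Apply Lemma \ref{lem:SI} to
$$
b:=d^*d,\qquad c:=dd^*+((q'\oplus0)-(e\oplus0))^2.
$$
Then $(q'\oplus0)s=s$, $js=0$ and $(vj)^*s=0$. For $t\in[0,1]$ put
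$$
V_t:=(1-t)j+tvj+\sqrt{t(1-t)}\,s.
$$
We have $|(1-t)j+tvj|^2=j-t(1-t)d^*d$, so $V_t^*V_t=j$. Also $V_tV_t^*\leq q'\oplus1_l$. Thus $(q'\oplus1_l)-V_tV_t^*$ is a continuous path of projections in $M_{m+l}(\cE)$ from $q'\oplus0$ to $v(q\oplus0)v^*$.
\end{proof}

\section{Obstruction in the unital case}\label{sec:unital}

We keep the notation $X,D,N$, and write $i:D\to N$ for the inclusion.

\begin{thm}\label{thm:unital}
Let $(\alpha,u)$ be an outer cocycle action of a countable amenable group $G$ on a finite simple separable unital $\Z$-stable C$^*$-algebra $A$. The following are equivalent.\\
(i) $u$ is a coboundary.\\
(ii) There is $x\in KK^G(\C,D)$ such that $\Res x=[1_A]$ and $i_*x$ is the class of an equivariant finitely generated projective $N$-module.
\end{thm}
\begin{proof}
If the module $A$ has an equivariant structure, then the class of the equivariant $D$-module $K(X,A)$ satisfies (ii).

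Conversely, let $i_*x=[P]$ as in (ii). The dimensions $d_\tau$ define homomorphisms on $K_0(N)$ which take the value $1$ on $\Res i_*x$. Hence $P\neq0$.

\smallskip
\textit{Step 1: a path of cycles.} By (K1) there are an equivariant Hilbert $N$-module $E=E^0\oplus E^1$ and a norm continuous path of cycles $F_t:E^0\to E^1$ with the following ends. The cycle $F_0$ is the sum of a cycle for $x$ and a degenerate cycle. The cycle $F_1$ is the sum of $P\to0$ and a degenerate cycle. We may assume that the path is constant on $[0,1/3]$ and on $[2/3,1]$.

Let $p_0,p_1$ and $e$ be the projections onto $E^0,E^1$ and $P\subset E^0$. We use the notation of Section \ref{sec:proj} for this $E$ and $e$. The operators
$$
p_0-F_t^*F_t,\qquad p_1-F_tF_t^*,\qquad\beta_g(F_t)-F_t
$$
lie in $C$. For $t=0$ they lie in $B$, and for $t=1$ they equal $e$, $0$ and $0$.

\smallskip
\textit{Step 2: an index class fixed by reparametrizations.} Let $\Lambda$ be the set of continuous paths $(S_t)$ of contractions in $p_1(L(E)_\infty)^\beta p_0$ such that
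$$
S_t-F_t\in C_\infty,\qquad S_0-F_0\in B_\infty,\qquad S_1=F_1.
$$
This set is convex and is preserved by reparametrizations. To see that it is non-empty, let $k'\in\cB$ and $k\in\cC$ be given by asymptotically invariant approximate units of $p_0Bp_0$ and $p_0Cp_0$. Let $k_t$ be the piecewise linear path which equals $k'$ at $0$, $k$ on $[1/3,2/3]$, and $0$ at $1$. Then $S_t=F_t(1-k_t)$ belongs to $\Lambda$.

Consider the algebra
$$
\mathcal{P}:=\{f\in C([0,1],\cC)\mid f(0)\in\cB,\ f(1)\in\C e\},
$$
of which $p_1$ is a multiplier. For $S\in\Lambda$ put $W_t:=(p_0-S_t^*S_t)^{1/2}+S_t$. Then $W_t^*W_t=p_0$, so $Q_t:=W_tW_t^*$ is a projection. We have $Q-p_1\in\mathcal{P}$ and $Q_1=e+p_1$. By convexity of $\Lambda$, the class $[Q]-[p_1]\in K_0(\mathcal{P})$ does not depend on $S$. It is therefore fixed by every reparametrization.

Let $\mathcal{Q}$ be the algebra of paths in $\cC/\cT$ ending in $\C e$, and put
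$$
\mathcal{P}':=\{(b,f)\in\cB\oplus\mathcal{Q}\mid f(0)=b+\cT\}.
$$
By Lemma \ref{lem:sum}, $\mathcal{P}'$ is an extension of $\mathcal{Q}$ by $\cI$. Constant paths give a map $\cE\to\mathcal{P}'$. It is the identity on $\cI$ and induces the homotopy equivalence $\C\to\mathcal{Q}$ on the quotients. So it is an isomorphism on $K$-theory.

The natural map $\mathcal{P}\to\mathcal{P}'$ now carries $[Q]-[p_1]$ to an element $z\in K_0(\cE)$. Both maps commute with reparametrizations, so these fix $z$. Evaluation at $1$ shows that $z$ maps to $1\in K_0(\cE/\cI)$. Evaluation at $0$ shows that its image in $K_0(B_\infty)$ is the index of $F_0$, namely the constant class $\Res x=[1_A]$.

\smallskip
\textit{Step 3: an equivariant structure on $A$.} By Proposition \ref{pro:lift}(i), $z=[q]$ for a lift $q=(q_n)_n\in M_m(\cE)$ of $e$, where the $q_n$ are projections. For each reparametrization $\eta$, the projection $\eta^*q$ is a lift of $e$ with the same class. By Proposition \ref{pro:lift}(ii) it is equivalent to $q$.

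Lemma \ref{lem:intertwine} shows that $q_nY^m$ has an equivariant structure for infinitely many $n$. For large $n$ we have $[q_n]=[1_A]$ in $K_0(A)$. Since $A$ has stable rank one, $q_nY^m\cong A$. Hence $u$ is a coboundary.
\end{proof}

To make condition (ii) explicit, assume from now on that $A$ is exact and has a unique tracial state $\tau$. Then $\rk$ is the dimension of the closed range, and $\tau$ induces an invariant tracial state on $N$. Results like the next lemma are known for various multiplier algebras (see \cite{LN}). We give a direct proof.

\begin{lem}\label{lem:KN}
The trace induces an isomorphism $K_0(N)\cong\R$, and $K_1(N)=0$.
\end{lem}
\begin{proof}
By strict comparison and Proposition \ref{pro:class}, a soft module of finite dimension $t$ is isomorphic to $X_t$. So $Y\oplus X_s\cong X_{d_\tau(Y)+s}$ for every module $Y$ of finite dimension and every $s>0$. Applied to summands of $X^m$, this proves the first statement.

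Next we show that if $g\in L(X_t)_+$ and $\rk(g)<s$, then $g=r^*r$ for some $r\in L(X_t,X_s)$. Take a partition of unity $\sum_{j\geq0}a_j^2=1$, converging strictly and consisting of functions of a strictly positive element of $K(X_t)$. We can arrange that the functions with $j\geq1$ are supported near $0$ and overlap at most twice, so that $\sum_{j\geq1}\rk(a_j)<s-\rk(g)$. Choose $s_j>\rk(a_jg^{1/2})$ with $\sum_js_j=s$. The closed range of $a_jg^{1/2}$ embeds in $X_{s_j}$. This gives $r_j\in K(X_t,X_{s_j})$ with $r_j^*r_j=g^{1/2}a_j^2g^{1/2}$, and the column $r=(r_j)_j$ is as required.

Let $w\in L(X_t)$ be unitary. Choose an open arc whose spectral measure for $w$ is less than $t/2$. Let $f:\mathbb{T}\to\mathbb{T}$ equal $1$ off this arc and wind once monotonically on it. Then $w$ is joined to $f(w)$ by a path with a universal Lipschitz constant. Write $g:=|f(w)-1|=r^*r$ with $r\in L(X_t,X_{t/2})$, and let $r=vg^{1/2}$ be the polar decomposition. Put $w':=1+v(f(w)-1)v^*\in L(X_{t/2})$. With $v_\theta$ the column $(\cos\theta,v\sin\theta)$, the unitaries
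$$
1+v_\theta(f(w)-1)v_\theta^*,\qquad0\leq\theta\leq\pi/2,
$$
join $f(w)\oplus1$ to $1\oplus w'$. So $w\oplus w'^*$ is joined to $1$ by a path with a universal Lipschitz constant.

Put $w_0:=w$ and $w_{j+1}:=w_j'$. Consider $w_0\oplus w_1^*\oplus w_2\oplus w_3^*\oplus\cdots$ on $\bigoplus_jX_{t/2^j}\cong X_{2t}$. Grouping the summands in consecutive pairs in the two possible ways, we see that this unitary is norm homotopic both to $1$ and to $w\oplus1$. Since $L(X_m)\cong M_m(N)$, it follows that $K_1(N)=0$.
\end{proof}

Suppose that $BG$ is finite, and realize it as a compact manifold with boundary. The algebras $M_D\subset M_N$ of (K2) consist of sections of flat bundles. For a smooth projection $p$, the forms $\frac{1}{k!}(\frac{i}{2\pi})^k\tau(p(dp)^{2k})$ are closed and $G$-invariant. They define the Chern character $\ch_\tau$ on $K_0(M_D)$ and $K_0(M_N)$, with values in $H^{\mathrm{even}}(G,\R)$. As usual it can be computed from any connection. In particular, a flat bundle has no components of positive degree.

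\begin{cor}\label{cor:chern}
In the setting of Theorem \ref{thm:unital}, assume that $BG$ is finite and that $A$ is exact with a unique tracial state $\tau$. Then $u$ is a coboundary if and only if there is $\xi\in K_0(M_D)$ whose restriction to a fibre is $[1_A]$ and which satisfies $\ch_\tau(\xi)=1$.
\end{cor}
\begin{proof}
If $u$ is a coboundary, take the flat bundle associated with $K(X,A)$.

For the converse we claim that $\ch_\tau$ is injective on $K_0(M_N)$. By Lemma \ref{lem:KN} and the Mayer-Vietoris sequence, the $K$-groups of $M_N$ and of its restrictions to subcomplexes are rational vector spaces. For each $t>0$, Proposition \ref{pro:tower} makes $L(X,X_t)$ an equivariant finitely generated projective $N$-module. Its class $\xi_t\in K_0(M_N)$ restricts to $t$ on a fibre, and $\ch_\tau(\xi_t)=t$.

Let $t$ run through a $\mathbb{Q}$-basis of $\R$ consisting of positive numbers. Then $[V]\otimes t\mapsto[V]\xi_t$ defines a map $K^*(BG)\otimes\R\to K_*(M_N)$. It is an isomorphism over each cell, hence an isomorphism by the Mayer-Vietoris sequence. In even degree, its composition with $\ch_\tau$ is the classical Chern isomorphism. This proves the claim.

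Thus $\ch_\tau(\xi)=1$ implies $i_*\xi=[1]$ in $K_0(M_N)$. By (K2), condition (ii) of Theorem \ref{thm:unital} holds with the module $N$.
\end{proof}

\begin{rem}
(1) A cocycle is a coboundary exactly when the associated extension of $G$ by the unitary group of $M(A)$ splits. Hence Theorem \ref{thm:soft} also holds for free products of countably many countable amenable groups.\\
(2) Theorem \ref{thm:soft} does not hold for all groups, by the example of Connes and Jones \cite{CJ}. Write $G=SL_3(\mathbb{Z})$ as $\mathbb{F}_n/H$. A section of the quotient map defines a cocycle action of $G$ on $C_r^*(H)\otimes\mathcal{W}$. If its cocycle were a coboundary, the property (T) factor $L(G)$ would embed in the tensor product of $L(\mathbb{F}_n)$ with the hyperfinite II$_1$ factor. This is impossible, since the latter tensor product has the Haagerup property.\\
(3) In Theorem \ref{thm:unital}, outerness is used only through Kishimoto's lemma in Lemma \ref{lem:SI}. The automorphisms may become inner in the tracial representations. We have not determined the obstruction for non-outer cocycle actions on unital algebras, or for non-simple algebras with unital quotients.
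\end{rem}

\end{document}
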